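\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\cV{{\mathcal V}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Irregular model sets of finite rank]{Irregular model sets of finite rank over arbitrary group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cortez, Drewlo, G\'omez and J\"ager constructed, over odometers of amenable groups, irregular Toeplitz arrays with at most $k$ points in every fibre, $k$ points in almost every fibre and $k$ ergodic measures. We determine all metric compactifications $H$ of countable groups over which almost automorphic arrays of this kind exist. In positive dimension, they exist if and only if $\dim H\leq k-1$ and the identity component of $H$ is abelian. For odometers we give a criterion which does not depend on $k$. It holds for many non-amenable groups and fails for all groups with property (T). For amenable groups, we realise every $k$-point extension of the Haar measure with the smallest possible maximal rank, $\max\{k,\dim H+1\}$.
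\end{abstract}

\maketitle

\section{Introduction}

An almost one-to-one extension of a group rotation can differ greatly from its base in the measure-theoretic sense. The standard source of examples is the class of Toeplitz flows \cite{JK69}, in which Williams realised any finite number of ergodic measures \cite{Wi84}. The theorem of Furstenberg and Weiss \cite{FW89} and its symbolic version \cite{DL98} give much more freedom in the choice of the measures, but they do not bound the fibres of the extension. Such bounds can be obtained by viewing the systems as model sets \cite{BJL16}. In this way, Fuhrmann, Glasner, J\"ager and Oertel found irregular Euclidean model sets with two ergodic measures and at most two points in each fibre \cite{FGJO21}.

Let $G$ be a countably infinite group and $H$ a metric compactification of $G$, with Haar measure $\nu$ and identity component $H_0$. Given $k\geq2$, we say that $(G,H)$ has \emph{property} $(P_k)$ if there are $x_0\in\{0,1\}^G$ and a factor map $\beta:\overline{O_G(x_0)}\to H$ with $\beta^{-1}(1_H)=\{x_0\}$ such that
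\begin{enumerate}
\item all fibres of $\beta$ have at most $k$ points;
\item $\nu$-almost all fibres of $\beta$ have exactly $k$ points;
\item $\overline{O_G(x_0)}$ carries exactly $k$ ergodic measures, and $\beta$ is an isomorphism between each of them and $\nu$.
\end{enumerate}
By \cite[Theorem 1.1]{CDGJ25}, such an $x_0$ is the model set of a proper, generic and irredundant window in $H$. It is irregular by (2), and it is a Toeplitz array if $H$ is an odometer, that is, if $\dim H=0$. Cortez, Drewlo, G\'omez and J\"ager proved that $(P_k)$ holds if $G$ is amenable and $H$ is an odometer \cite[Theorem 1.3]{CDGJ25}.

Our purpose is to replace both hypotheses by necessary and sufficient conditions. Call a compact set $K\subseteq H$ \emph{\'etale} if $K\cap g^{-1}K$ is relatively open in $K$ for every $g\in G$.

\begin{theorem}\label{thm:main}
Let $H$ be a metric compactification of a countably infinite group $G$, and let $k\geq2$.
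\begin{enumerate}[(a)]
\item If $\dim H\geq1$, then $(P_k)$ holds if and only if $H_0$ is abelian and $\dim H\leq k-1$.
\item If $\dim H=0$, then $(P_k)$ holds if and only if $H$ contains a nowhere dense \'etale set of positive measure. There is such a set if $G$ has amenable image in some infinite compact quotient group of $H$. There is none if the action of $G$ on $(H,\nu)$ is strongly ergodic.
\end{enumerate}
In particular, for amenable $G$ property $(P_k)$ is equivalent to $\dim H\leq k-1$.
\end{theorem}

For example, $\SL_2(\Z)$ has an infinite virtually abelian quotient, so its profinite completion has $(P_k)$ for all $k$. Its compactification $\SL_2(\Z_p)$ has $(P_k)$ for no $k$, since this action has a spectral gap by Selberg's theorem (see \cite{Lu94}). Hence the criterion in (b) cannot be replaced by a condition on $G$ alone. Nor can it be replaced by the failure of strong ergodicity (Proposition~\ref{prop:example}).

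For amenable groups we can prescribe the whole measure-theoretic structure. A Borel cocycle $c:G\times H\to\Sym(k)$ defines a skew product $H\times_c[k]$, where $[k]=\{1,\dots,k\}$. Assertion (3) corresponds to the trivial cocycle.

\begin{theorem}\label{thm:cocycle}
Let $G$ be amenable, $\dim H<\infty$ and $k\geq2$, and let $c:G\times H\to\Sym(k)$ be a Borel cocycle. Then there are $x_0\in\{0,1\}^G$ and a factor map $\beta:\overline{O_G(x_0)}\to H$ with $\beta^{-1}(1_H)=\{x_0\}$ such that
\begin{enumerate}[(i)]
\item all fibres of $\beta$ have at most $\max\{k,\dim H+1\}$ points;
\item for some invariant Borel set $\Omega\subseteq H$ of full measure, there is an equivariant Borel bijection $\beta^{-1}(\Omega)\to\Omega\times_c[k]$ whose first coordinate is $\beta$.
\end{enumerate}
No subshift extension of $H$ which satisfies (ii) has a smaller bound in (i).
\end{theorem}

\begin{corollary}\label{cor:partition}
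Let $G$ be amenable and let $k_1,\dots,k_\ell$ be positive integers with sum $k\geq\max\{2,\dim H+1\}$. Then there are $x_0$ and $\beta$ as above which satisfy (1) and (2), such that $\overline{O_G(x_0)}$ has exactly $\ell$ ergodic measures, the $j$-th of which is a $k_j$-to-one extension of $\nu$. In particular, there are strictly ergodic examples.
\end{corollary}

The obstruction in the strongly ergodic case is not specific to subshifts or to bounded fibres.

\begin{theorem}\label{thm:rigid}
Suppose that the action of $G$ on $(H,\nu)$ is strongly ergodic, as is always the case if $G$ has property (T). Then for every almost one-to-one extension of $H$, either almost all fibres are singletons or almost all fibres are infinite.
\end{theorem}

Toeplitz subshifts with several ergodic measures isomorphic to $\nu$ exist for all residually finite groups \cite{CCG24}. Theorem~\ref{thm:rigid} shows that their fibres cannot be made finite in general. Corollary~\ref{cor:partition} should be compared with recent work of Liu \cite{Liu26}, who realises every finite multiplicity profile by an almost one-to-one extension of a circle rotation. That realisation uses \cite{DL98}, and it prescribes the conditional measures rather than the fibres. Our starting point is the notion of a perfectly self similar window from \cite{FGJO21,CDGJ25}. The boundary of such a window is \'etale, and it turns out that this property alone suffices for the construction.

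\smallskip
\textit{Structure of the article.}\quad Section~\ref{sec:background} fixes the terminology and lists the results that we quote. The necessary conditions and Theorem~\ref{thm:rigid} are obtained in Section~\ref{sec:etale}. The construction has three independent ingredients: a blow-up along an \'etale set (Section~\ref{sec:blowup}), a passage to dimension zero (Section~\ref{sec:cover}) and a coding by two symbols (Section~\ref{sec:coding}). They are combined in Section~\ref{sec:proofs}. Section~\ref{sec:example} contains the example announced above.

\section{Definitions and background}\label{sec:background}

A \textbf{system} is an action of $G$ by homeomorphisms of a compact metric space. All metrics are denoted by $d$, and $O_G(x)$ is the orbit of $x$. On a product $A^G$ we use the shift $(gx)(h)=x(hg)$. A factor map is \textbf{almost one-to-one} if the points which are alone in their fibre form a dense set.

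Let $\pi:X\to Y$ be a factor map onto a minimal system. A point which is alone in its fibre belongs to every minimal subset of $X$. Hence $X$ is minimal if $\pi$ is almost one-to-one. If there is one singleton fibre, then the fibres over a dense $G_\delta$ subset of $Y$ are singletons. Also, every neighbourhood of $\pi^{-1}(y)$ contains the preimage of a neighbourhood of $y$.

\subsection{Compactifications and covers}
A \textbf{metric compactification} of $G$ is a compact metrizable group $H$ together with an injective homomorphism $\tau:G\to H$ with dense image. We fix a bi-invariant metric on $H$ and write $g\xi=\tau(g)\xi$. This action is free and minimal, and the non-atomic measure $\nu$ is its only invariant probability measure. It is \textbf{strongly ergodic} if every sequence of Borel sets with $\nu(gA_n\triangle A_n)\to0$ for all $g\in G$ satisfies $\nu(A_n)(1-\nu(A_n))\to0$. Strong ergodicity follows from a spectral gap, and hence from property (T) (see \cite{BHV08}).

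A \textbf{cocycle} on a system $Y$ is a Borel map $c:G\times Y\to\Sym(k)$ with $c(gh,y)=c(g,hy)c(h,y)$. For invariant $\Omega\subseteq Y$, we write $\Omega\times_c[k]$ for $\Omega\times[k]$ with the action $g(y,i)=(gy,c(g,y)i)$.

\begin{definition}
A \textbf{cover} of $H$ is a factor map $\beta:X\to H$ from a minimal zero-dimensional system such that $\beta^{-1}(1_H)$ is a singleton. Its (maximal) \textbf{rank} is $\sup_\xi\#\beta^{-1}(\xi)$. It is \textbf{of type $c$} if it satisfies assertion (ii) of Theorem~\ref{thm:cocycle}, and \textbf{$k$-split} if it is of type $c$ for the trivial cocycle with values in $\Sym(k)$.
\end{definition}

Every invariant measure of a cover projects to $\nu$. So the invariant measures of a cover of type $c$ are those of $\Omega\times_c[k]$. If $c$ is trivial, the ergodic ones are $\nu\times\delta_1,\dots,\nu\times\delta_k$. Thus a $k$-split cover of rank $k$ by a subshift of $\{0,1\}^G$ witnesses $(P_k)$.

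\subsection{Quoted results}
We use the following classical facts.
\begin{enumerate}[(F1)]
\item If a zero-dimensional compact metric space is mapped continuously onto a metric space $Y$ with at most $k$ points in each fibre, then $\dim Y\leq k-1$ (Hurewicz; see \cite[Theorem 1.12.2]{En78}).
\item If $Y$ is compact metric and $\dim Y\leq m$, then every continuous map $Y\to\R^{m+1}$ is a uniform limit of continuous maps without zeros \cite[Chapter VI]{HW41}.
\item The Lie quotients of a compact group $H$ separate its points, and $H_0$ is mapped onto the identity component of each of them. If $\dim H<\infty$, then $H$ has a Lie quotient of the same dimension with zero-dimensional kernel \cite{HM20}.
\item An amenable subgroup of $\mathrm{GL}_n(\mathbb C)$, with the discrete topology, is virtually solvable \cite{Ti72}.
\item Every ergodic action of a countable amenable group which preserves a non-atomic standard probability measure is orbit equivalent to an irrational rotation \cite{Dye59,OW80}. In particular, off a null set its orbit relation is an increasing union of Borel equivalence relations with finite classes.
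\end{enumerate}

\begin{lemma}\label{lem:Lie}
The group $H_0$ is abelian if and only if the image of $G$ in every Lie quotient of $H$ is amenable.
\end{lemma}
\begin{proof}
If $H_0$ is abelian, then every Lie quotient is virtually abelian by (F3). Conversely, a compact Lie group with a dense amenable subgroup is virtually solvable by (F4), so its identity component is a torus. If this applies to all Lie quotients, then the commutators of $H_0$ are trivial by (F3).
\end{proof}

\section{\'Etale sets}\label{sec:etale}

A compact subset $K$ of any system is called \textbf{\'etale} if $K\cap g^{-1}K$ is open in $K$ for all $g\in G$. The name is borrowed from topological orbit equivalence, where closed sets of this kind are a standard tool (see \cite{GPS04}). In contrast to that theory, we are interested in sets of positive measure.

\subsection{Necessary conditions}

\begin{lemma}\label{lem:necessary}
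If a cover $\beta:X\to H$ satisfies (1) and (2) for some $k\geq2$, then $\dim H\leq k-1$, and $H$ contains a zero-dimensional, nowhere dense \'etale set of positive measure.
\end{lemma}
\begin{proof}
The first claim is (F1). As $X$ has only countably many clopen subsets, (2) yields pairwise disjoint clopen sets $V_1,\dots,V_k$ such that the compact set $K=\bigcap_i\beta(V_i)$ has positive measure. It misses $\tau(G)$, so it is nowhere dense. By (1), the fibre over $\xi\in K$ consists of exactly one point $s_i(\xi)$ from each $V_i$. The maps $s_i:K\to X$ have closed graphs and are therefore continuous. In particular, $K$ embeds into $X$ and is zero-dimensional.

If $\xi\in K\cap g^{-1}K$, there is a permutation $\sigma$ with $gs_i(\xi)\in V_{\sigma(i)}$ for all $i$. By continuity, the same holds for all $\eta\in K$ near $\xi$, and then $g\eta\in K$.
\end{proof}

\begin{proposition}\label{prop:abelian}
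If $H$ contains a zero-dimensional \'etale set $K$ of positive measure, then $H_0$ is abelian.
\end{proposition}
\begin{proof}
Let $q:H\to L$ be a Lie quotient, write $\bar g=q(\tau(g))$ and let $\Gamma=\{\bar g:g\in G\}$. By Lemma~\ref{lem:Lie}, it suffices to show that $\Gamma$ is amenable. Fix a finite symmetric set $S\subseteq G$ and $\varepsilon>0$.

For finite $F\subseteq G$, the set $FK$ is zero-dimensional. It is also \'etale, because $g^{-1}FK$ meets each of the finitely many closed sets $fK$, $f\in F$, in a relatively open set. By ergodicity we may thus assume $\nu(K)>1-\varepsilon$.

Given $\delta>0$, partition $K$ into its finitely many $\delta$-chain components, which we call pieces. If $\delta$ is small, then each of the relatively clopen sets $K\cap s^{-1}K$, $s\in S$, is a union of pieces. Since $s$ is an isometry, $C\mapsto sC$ is then a bijection from the pieces in $K\cap s^{-1}K$ onto those in $K\cap sK$.

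As $K$ is zero-dimensional, the diameters of the pieces tend to $0$ with $\delta$. If $gC=C$, then $d(\tau(g),1_H)\leq\diam C$. Some identity neighbourhood in $L$ contains no non-trivial subgroup, so for small $\delta$ the stabiliser of every piece has trivial image in $\Gamma$. From each class of pieces which are $G$-translates of one another, choose a representative $C_0$, and put $\gamma_C=\bar g$ for a piece $C=gC_0$. This is well defined, and $\gamma_{sC}=\bar s\gamma_C$ whenever $C$ and $sC$ are pieces. The measure $\mu=\sum_C\nu(C)\delta_{\gamma_C}$ on $\Gamma$ has mass greater than $1-\varepsilon$, and
\[
\|\bar s\mu-\mu\|_1\leq\nu(K\setminus s^{-1}K)+\nu(K\setminus sK)<2\varepsilon\qquad(s\in S).
\]
Hence $\Gamma$ satisfies Reiter's condition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
Let $\beta:X\to H$ be almost one-to-one. The cardinality of the fibres is an invariant Borel function, so it is almost surely constant. Suppose that the constant is finite and at least $2$. Given a finite symmetric set $S\subseteq G$ and $\varepsilon\in(0,1/4)$, we construct a Borel set $A$ with
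\begin{equation}\label{eq:almostinv}
|\nu(A)-\tfrac12|<\varepsilon\quad\text{and}\quad\nu(A\triangle s^{-1}A)<2\varepsilon\quad(s\in S).
\end{equation}
This contradicts strong ergodicity.

Choose $\alpha>0$ such that, over a set of measure greater than $1-\varepsilon$, distinct points of a fibre have distance greater than $\alpha$. Choose $\alpha'\in(0,\alpha)$ such that $d(x,y)\geq\alpha$ implies $d(sx,sy)\geq\alpha'$ for all $s\in S$. Put
\begin{align*}
C&=\{\xi:\diam\beta^{-1}(\xi)\geq\alpha\},\\
U&=\{\xi:d(x,y)\notin[\alpha',\alpha]\text{ for all }x,y\in\beta^{-1}(\xi)\}.
\end{align*}
Then $C$ is closed and nowhere dense, $U$ is open, and both have measure greater than $1-\varepsilon$. If $s\in S$, $\xi\in C$ and $s\xi\in U$, then $s\xi\in C$. By symmetry,
\begin{equation}\label{eq:CU}
\xi\in C\iff s\xi\in C\qquad(s\in S,\ \xi\in U\cap s^{-1}U).
\end{equation}
Take a compact set $U'$ with $\nu(U')>1-\varepsilon$ and an identity neighbourhood $N$ such that $U'N\subseteq U$. As $C$ has empty interior, $\bigcap_{h\in N}Ch^{-1}=\emptyset$. By compactness, $\bigcap_{i\leq r}Ch_i^{-1}=\emptyset$ for some $h_1,\dots,h_r\in N$. The measures of the sets $A_j=\bigcap_{i\leq j}Ch_i^{-1}$, $0\leq j\leq r$, decrease from $1$ to $0$ in steps smaller than $\varepsilon$. So one of these sets, say $A$, satisfies the first part of \eqref{eq:almostinv}. Applying \eqref{eq:CU} to the points $\xi h_i$ shows that $A\triangle s^{-1}A$ is disjoint from $U'\cap s^{-1}U'$. This gives the second part.\qed

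\section{Construction of $k$-to-one extensions}\label{sec:blowup}

In this section, $Y$ is a minimal system on a Cantor set and $c:G\times Y\to\Sym(k)$ is a cocycle. We fix finite symmetric sets $\{1_G\}=S_0\subseteq S_1\subseteq\cdots$ with union $G$.

\begin{definition}\label{def:adapted}
An \'etale set $K\subseteq Y$ is \textbf{adapted} to $c$ if the following holds for all $n\in\N$ and $\delta>0$. There is a finite family $\cV$ of pairwise disjoint clopen sets of diameter less than $\delta$, which all meet $K$ and together cover $K$, and there are $b_V\in\Sym(k)$, $V\in\cV$, such that
\begin{equation}\label{eq:adapted}
V\in\cV,\ g\in S_n,\ z\in V\cap K\cap g^{-1}K\ \Longrightarrow\ gV\in\cV\text{ and }b_{gV}=c(g,z)b_V.
\end{equation}
\end{definition}

Note that $c(g,\cdot)$ is then locally constant on $K\cap g^{-1}K$.

\subsection{Blowing up an adapted set}
The extension below is defined by a semicocycle, in the manner of \cite{CP08,FK20}.

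\begin{proposition}\label{prop:blowup}
Let $K\neq\emptyset$ be a nowhere dense \'etale set adapted to $c$. Then there are a minimal zero-dimensional system $X$ and a factor map $p:X\to Y$ such that the fibres over $Y\setminus GK$ are singletons, and there is an equivariant Borel bijection $p^{-1}(GK)\to GK\times_c[k]$ with first coordinate $p$.
\end{proposition}
\begin{proof}
For $n\geq1$, take a family $\cV_n$ and permutations as in Definition~\ref{def:adapted} with $\delta=\delta_n$, and let $U_n=\bigcup\cV_n$. Since $K$ is nowhere dense, we can let $\delta_n$ decrease to $0$ so fast that $\cV_{n+1}$ refines $\cV_n$ and $U_{n+1}$ contains no member of $\cV_n$. Then $K=\bigcap_nU_n$.

Define a locally constant function $f:Y\setminus K\to[k]$ as follows. Outside $U_1$, put $f=1$. If $y\in U_n\setminus U_{n+1}$, write $n=jk+i$ with $i\in[k]$, and put
\[
f(y)=b_V(i),\qquad\text{where }y\in V\in\cV_{jk+1}.
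\]
Each $V\in\cV_{jk+1}$ contains a member of $\cV_{jk+i}$ for every $i\in[k]$, so $f$ takes all $k$ values on $V\setminus K$. Hence $f$ takes all values in every neighbourhood of every point of $K$. We claim that for $z\in K\cap g^{-1}K$,
\begin{equation}\label{eq:germ}
gy\notin K\ \text{ and }\ f(gy)=c(g,z)f(y)\qquad\text{for all }y\notin K\text{ close to }z.
\end{equation}
Indeed, choose $r>0$ such that every $z'\in K$ with $d(z,z')<2r$ satisfies $gz'\in K$ and $c(g,z')=c(g,z)$. Let $n$ be so large that $g\in S_n$ and $\delta_n<r$. If $d(y,z)<r$ and $y\in V\in\cV_n$, then $V$ contains such a point $z'$. By \eqref{eq:adapted}, $gV\in\cV_n$ and $b_{gV}=c(g,z)b_V$. The same argument applies to $gz$ and $g^{-1}$. So there is $n_0$ such that, for all $y$ in a fixed neighbourhood of $z$ and all $n\geq n_0$, we have $y\in U_n$ if and only if $gy\in U_n$, and the corresponding permutations differ by $c(g,z)$. As $U_{n_0+k}$ is a neighbourhood of $z$, the claim follows.

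Let $X$ be the closure of $\{(y,(f(gy))_{g\in G}):y\notin GK\}$ in $Y\times[k]^G$, and let $p$ be the first projection. It is onto because $GK$ is meagre. If $(y,x)\in X$ and $gy\notin K$, then $x(g)=f(gy)$. Thus the fibres over $Y\setminus GK$ are singletons, $p$ is almost one-to-one and $X$ is minimal.

If $(z,x)\in X$ and $z,gz\in K$, then \eqref{eq:germ} gives $x(g)=c(g,z)x(1_G)$. So a point of the fibre over $z\in K$ is determined by $x(1_G)$, and we have seen that all $k$ values occur. For $y\in GK$, we map
\[
(y,x)\mapsto\bigl(y,\,c(g,y)^{-1}x(g)\bigr),\qquad\text{where }gy\in K.
\]
If also $g'y\in K$, then $x(g')=c(g'g^{-1},gy)x(g)=c(g',y)c(g,y)^{-1}x(g)$, so the choice of $g$ is irrelevant. The map is Borel and bijective, and it is equivariant by the cocycle identity.
\end{proof}

\subsection{Existence of adapted sets}

\begin{lemma}\label{lem:odometer}
If $\dim H=0$, then every \'etale set $K\subseteq H$ is adapted to the trivial cocycle.
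\end{lemma}
\begin{proof}
Let $\cV$ consist of those cosets of a small open normal subgroup which meet $K$, and let $b_V=\mathrm{id}$.
\end{proof}

\begin{lemma}\label{lem:amenable}
Suppose that $G$ is amenable and acts freely on $Y$. Let $\mu$ be an ergodic measure on $Y$ and $\Omega$ a Borel set with $\mu(\Omega)=1$. Then $\Omega$ contains a nowhere dense \'etale set of positive measure which is adapted to $c$.
\end{lemma}
\begin{proof}
The measure $\mu$ is non-atomic. By (F5), after shrinking $\Omega$ we may assume that it is invariant, that it has dense complement, and that its orbit relation is an increasing union of Borel equivalence relations $R_j$ with finite classes.

The \emph{$n$-components} of a set $A\subseteq Y$ are the connected components of the graph on $A$ with edges $\{y,sy\}$, $s\in S_n$. An \emph{$n$-castle} is a finite disjoint union
\[
A=\biguplus_i\biguplus_{t\in T_i}tB_i
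\]
of compact \emph{levels} $tB_i$, such that $T_iy$ is an $n$-component of $A$ for all $y\in B_i$, and $c(t,\cdot)$ is constant on $B_i$ for all $t\in T_i$. We construct $n$-castles $K_n\subseteq\Omega$ with $\mu(K_n)>1/2$ such that $K_{n+1}$ is a union of $n$-components of $K_n$.

For $K_0$, take any compact subset of $\Omega$ of measure greater than $1/2$. Given $K_n$, let $A_j$ be the set of $y\in K_n$ with $(y,sy)\notin R_j$ for some $s\in S_{n+1}$. Then $\mu(A_j)\to0$. The $n$-components which meet $A_j$ have total measure at most $\mu(A_j)\max_i\#T_i$. Removing them for large $j$, we obtain a Borel set $K'$ with $\mu(K')>1/2$ whose $(n+1)$-components lie in $R_j$-classes and are thus finite. Choose a Borel set which meets each of these components once. Split it into countably many Borel sets on which the shape $T$ of the component $Ty$ and the tuple $(c(t,y))_{t\in T}$ are constant. Keeping finitely many of these bases and replacing them by large compact subsets, we obtain $K_{n+1}$.

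The compact set $K=\bigcap_nK_n\subseteq\Omega$ is nowhere dense and has measure at least $1/2$. For each $n$, it is a union of $n$-components of $K_n$, and hence itself an $n$-castle. Denote its levels again by $tB_i$. For $g\in S_n$, $t\in T_i$ and $y\in B_i$, freeness shows that $gty\in K$ if and only if $gt\in T_i$. So $K\cap g^{-1}K$ is a union of levels, and $K$ is \'etale.

Given $\delta>0$, subdivide the bases so that all levels are non-empty and have diameter less than $\delta$. Choose clopen neighbourhoods $B_i'$ of the $B_i$ such that the sets $tB_i'$, $t\in T_i$, are still pairwise disjoint and of diameter less than $\delta$. Let $\cV$ consist of these sets, and let $b_{tB_i'}$ be the value of $c(t,\cdot)$ on $B_i$. Since $tB_i'\cap K=tB_i$ and $c(gt,y)=c(g,ty)c(t,y)$, condition \eqref{eq:adapted} holds.
\end{proof}

\section{Construction of regular covers}\label{sec:cover}

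In order to apply Proposition~\ref{prop:blowup} when $\dim H>0$, we need the following auxiliary statement.

\begin{proposition}\label{prop:cover}
If $m=\dim H<\infty$, then $H$ has a cover of rank at most $m+1$ in which almost all fibres are singletons.
\end{proposition}

The covers constructed for single homeomorphisms in \cite{Ku95} and \cite{IKU13} come with the bounds $(m+1)^m$ and $2^m$, which are too weak for our purpose, so we give a proof. As in those papers, we put boundaries in general position along orbits. We combine this with the counting argument behind Hurewicz's non-equivariant theorem (see \cite{HvM09}): near a point which lies on $m$ boundaries, the first set of an ordered family that contains a variable point can be only one of $m+1$ sets.

Let $\lambda$ be the sum of $\nu$ and a probability measure on $\tau(G)$ which charges every point of $\tau(G)$. The action preserves the $\lambda$-null sets.

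\begin{lemma}\label{lem:position}
There are open sets $B_1,B_2,\ldots\subseteq H$ with $\lambda(\partial B_i)=0$ such that every tail of the sequence is a base of the topology, and for every $\xi\in H$ there are at most $m$ pairs $(i,g)$ with $g\xi\in\partial B_i$.
\end{lemma}
\begin{proof}
We take $B_i=\{u_i>0\}$ for a generic sequence $(u_i)\in C(H,\R)^\N$. A generic sequence is dense in $C(H,\R)$, so all tails yield bases. The condition $\lambda(\{u_i=0\})<\varepsilon$ is open by outer regularity, and dense because we can add small constants to $u_i$.

Fix distinct pairs $(i_0,g_0),\dots,(i_m,g_m)$ and a closed ball $C$ such that $g_jC\cap g_lC=\emptyset$ whenever $g_j\neq g_l$. The condition that $\xi\mapsto(u_{i_j}(g_j\xi))_{j=0}^m$ has no zero on $C$ is open. It is dense by (F2) and Tietze's theorem, since for fixed $i$ the sets $g_jC$ with $i_j=i$ are disjoint. There are countably many choices of pairs, and for each of them finitely many such balls cover $H$. Baire's theorem completes the proof.
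\end{proof}

We call a map $\psi$ from $H$ to a finite set \textbf{admissible} if its closed set $D(\psi)$ of discontinuities is contained in finitely many $G$-translates of the sets $\partial B_i$. For finite $F\subseteq G$, we write $\psi_F(\xi)=(\psi(g\xi))_{g\in F}$.

\begin{lemma}\label{lem:patch}
Let $\psi:H\to A$ be admissible, $F\ni1_G$ finite and $\varepsilon>0$. Then there is an admissible map $\varphi:H\to A$ such that
\begin{enumerate}[(a)]
\item for every $\eta\in H$ there is $\xi\in H$ with $d(\xi,\eta)<\varepsilon$ and $\varphi_F(\eta)=\psi_F(\xi)$;
\item every point has a neighbourhood on which $\varphi_F$ takes at most $m+1$ values.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=D(\psi)$ and $S=FF^{-1}$. By Lemma~\ref{lem:position}, there is $M$ with $\#\{g:g\xi\in D\}\leq M$ for all $\xi$. A non-empty finite set $E\subseteq G$ is called connected if it is connected in the graph with edges $\{g,sg\}$, $s\in S$. Up to right translation, there are finitely many connected sets of each size.

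A \emph{patch} is a triple $P=(E,\xi,B)$ of a connected \emph{support} $E$, a point $\xi$ with $E\xi\subseteq D$ and an open neighbourhood $B$ of $\xi$ with $\diam B<\varepsilon$, such that the sets $gB$, $g\in E$, are pairwise disjoint and $\psi$ is constant on $gB$ for each $g\in SE\setminus E$. The patch is \emph{active} at the points of $B$. Its translates $Ph=(Eh,h^{-1}\xi,h^{-1}B)$, $h\in G$, are patches as well.

\smallskip
\emph{Choice of patches.} We construct a finite list of patches, ordered by decreasing size of the support, whose open sets are sets $B_i$ with pairwise different indices. The family $\cP$ of all their translates will have the following properties.
\begin{enumerate}[(I)]
\item If $E$ is connected and $E\eta\subseteq D$, then some member of $\cP$ whose support contains $E$ is active at $\eta$.
\item If two members with supports $E,E'$ are active at $\eta$ and $E\cup E'$ is connected, then some member whose support contains $E\cup E'$ is active at $\eta$.
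\end{enumerate}
We proceed by downward induction on $j=M,\dots,1$. Suppose that the patches of size greater than $j$ have been chosen and that (I) holds for $\#E>j$; this is vacuous for $j=M$. Let $O_E$ be the open set of points at which a translate of one of these patches, with support containing $E$, is active. By compactness there is $r_j>0$, with $r_j\leq r_{j+1}$ if $j<M$, such that all connected $E$ with $j<\#E\leq2M$ satisfy
\begin{equation}\label{eq:rj}
\{\eta:d(g\eta,D)\leq r_j\text{ for all }g\in E\}\subseteq O_E.
\end{equation}
Now let $E$ be connected of size $j$, and let $\xi$ belong to the compact set $\{\xi:E\xi\subseteq D\}\setminus O_E$. For $g\in SE\setminus E$, property (I) for $E\cup\{g\}$ shows that $g\xi\notin D$. Hence $(E,\xi,B)$ is a patch for every sufficiently small open $B\ni\xi$. Cover the compact set by finitely many such sets $B=B_i$, with unused indices and diameter less than $r_j$, and append these patches to the list. Doing so for one $E$ from each translation class gives (I) for size $j$.

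Property (II) is trivial if one of $E,E'$ contains the other. Otherwise it follows from \eqref{eq:rj} for $E\cup E'$ and $j=\max\{\#E,\#E'\}$.

\smallskip
\emph{Definition of $\varphi$.} We order the members of $\cP$ by the position of their entry in the list. Different translates of one entry which are active at the same point have disjoint supports, since the sets $gB$, $g\in E$, are disjoint. So we may put $\varphi(\eta)=\psi(\xi)$ if $(E,\xi,B)$ is the first member active at $\eta$ with $1_G\in E$, and $\varphi(\eta)=\psi(\eta)$ if there is no such member. By translation, $\varphi(g\eta)=\psi(g\xi)$ for the first member active at $\eta$ with $g\in E$, and $\varphi(g\eta)=\psi(g\eta)$ if there is none.

Let $\cP_F$ be the finite set of members whose support meets $F$. If none of them is active at $\eta$, then $\varphi_F(\eta)=\psi_F(\eta)$, and $F\eta\cap D=\emptyset$ by (I). Otherwise, let $P=(E,\xi,B)$ be a first one that is active. If $E'$ is the support of another active member of $\cP_F$, then $E\cup E'$ is connected by the choice of $S$. By (II) and the ordering, $E'\subseteq E$. Hence $P$ is unique, and $\varphi(g\eta)=\psi(g\xi)$ for $g\in F\cap E$. For $g\in F\setminus E\subseteq SE\setminus E$ we get $\varphi(g\eta)=\psi(g\eta)=\psi(g\xi)$. Thus $\varphi_F(\eta)=\psi_F(\xi)$, which proves (a).

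Fix $\eta_0$, and let $n$ be the number of members of $\cP_F$ with $\eta_0\in\partial B$. Then $n\leq m$ by Lemma~\ref{lem:position}. If some member of $\cP_F$ is active at $\eta_0$, then the first one active at a nearby point is either the first one at $\eta_0$ or one of these $n$. If none is active at $\eta_0$, then $\psi_F$ is constant near $\eta_0$, and only these $n$ can be active nearby. In both cases, $\varphi_F$ takes at most $n+1$ values near $\eta_0$. This proves (b), and the case $n=0$ shows that $\varphi$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Using finite covers by small sets $B_i$, choose admissible maps $\alpha_n:H\to A_n$ whose level sets have diameter less than $1/n$. Let $F_n\ni1_G$ be finite sets increasing to $G$, and let $\varepsilon_1=1$. We define $\varphi_n:H\to A_1\times\dots\times A_n$ recursively by applying Lemma~\ref{lem:patch} to $(\varphi_{n-1},\alpha_n)$, $F_n$ and $\varepsilon_n$, starting with $\alpha_1$. We then choose $\varepsilon_{n+1}\leq\varepsilon_n/2$ such that $(\varphi_n)_{F_n}$ takes at most $m+1$ values on each ball of radius $3\varepsilon_{n+1}$, and only one value unless the centre lies in a set of $\lambda$-measure less than $2^{-n}$. This is possible by (b) and because $F_n^{-1}D(\varphi_n)$ is a compact null set.

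Regard each $\varphi_n$ as a map into $A=\prod_nA_n$ by appending fixed symbols. Let $Z\subseteq H\times A^G$ be the set of all limits of sequences $(\eta_j,(\varphi_{n_j}(g\eta_j))_{g\in G})$ with $n_j\to\infty$. It is closed and invariant, and it projects onto $H$.

Let $(\eta,z)\in Z$. Since $\sum_{j>n}\varepsilon_j\leq2\varepsilon_{n+1}$, repeated use of (a) shows that the first $n$ coordinates of $z|_{F_n}$ form a value of $(\varphi_n)_{F_n}$ on the ball of radius $3\varepsilon_{n+1}$ around $\eta$. So all fibres of $Z\to H$ have at most $m+1$ points. By the Borel--Cantelli lemma, $\lambda$-almost all of them are singletons, including the one over $1_H$. Moreover, the $n$-th coordinate of $z(1_G)$ is a value taken by $\alpha_n$ within distance $3\varepsilon_{n+1}+\varepsilon_n$ of $\eta$. Hence $z$ determines $\eta$, so $Z$ embeds into $A^G$ and is zero-dimensional. A minimal subset of $Z$ is the required cover.
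\end{proof}

\section{Covers as model sets}\label{sec:coding}

\subsection{Coding by two symbols}
Splitting a single orbit turns any cover of finite rank into a binary subshift.

\begin{proposition}\label{prop:coding}
If $H$ has a cover of type $c$ and rank at most $r$, where $2\leq r<\infty$, then it has such a cover by a subshift of $\{0,1\}^G$.
\end{proposition}
\begin{proof}
Let $\beta:X\to H$ be the given cover, and let $\{x_1\}=\beta^{-1}(1_H)$. Choose another singleton fibre $\{x_*\}$ with $x_*\notin O_G(x_1)$. For continuous $f:X\setminus\{x_*\}\to\{0,1\}$, let $X_f$ be the closure of $\{(x,(f(gx))_{g\in G}):x\notin O_G(x_*)\}$ in $X\times\{0,1\}^G$. If $(x,\omega)\in X_f$ and $gx\neq x_*$, then $\omega(g)=f(gx)$. As the action is free, $X_f\to X$ is at most two-to-one over $O_G(x_*)$ and one-to-one elsewhere. So $X_f\to H$ is a cover of type $c$ and rank at most $r$. Consider the window
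\[
W=\{\beta(x):(x,\omega)\in X_f,\ \omega(1_G)=1\}.
\]
We will choose $f$ such that the following hold for all $n\in\N$.
\begin{itemize}
\item[$(\mathrm A_n)$] If $\beta(x)=\beta(y)$ and $d(x,y)\geq1/n$, then $f(gx)\neq f(gy)$ for some $g\in G$.
\item[$(\mathrm B_n)$] If $d(h,1_H)\geq1/n$, then $Wh\neq W$.
\end{itemize}
Then the projection $X_f\to\{0,1\}^G$ is injective, which proves the proposition. Indeed, suppose that $(x,\omega),(y,\omega)\in X_f$ and $\beta(y)=\beta(x)h$. The points $(x',\omega')\in X_f$ for which there is $(y',\omega')\in X_f$ with $\beta(y')=\beta(x')h$ form a non-empty closed invariant set. By minimality this set is $X_f$, so $Wh\subseteq W$. By symmetry $Wh=W$. Now the $(\mathrm B_n)$ give $h=1_H$, and the $(\mathrm A_n)$ give $x=y$.

We define $f$ successively on the complements of clopen sets which shrink to $x_*$. Suppose that $f$ has been defined outside a clopen neighbourhood $U$ of $x_*$. It suffices to show that any one condition can be secured by prescribing $f$ continuously on a compact subset of $U\setminus\{x_*\}$.

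\smallskip
\emph{Condition $(\mathrm A_n)$.} Choose $g_1,\dots,g_r\in G$ and a clopen neighbourhood $V$ of $x_1$ such that the $g_iV$ are pairwise disjoint subsets of $U\setminus\{x_*\}$. As $V$ contains the preimage of a non-empty open set, there is a finite $F\subseteq G$ such that every fibre is moved into $V$ by an element of $F$. Choose $\delta>0$ such that $d(x,y)\geq1/n$ implies $d(gx,gy)\geq\delta$ for all $g\in F$.

Call $x,y$ neighbours if $\beta(x)=\beta(y)$ and $d(x,y)\geq\delta$. This relation is closed, and every point has at most $r-1$ neighbours. There is a continuous colouring $\chi:X\to[r]$ in which neighbours have different colours. To see this, partition $X$ into clopen sets of diameter less than $\delta$ and colour them one at a time. In the current set, the points which have no neighbour already coloured $i$ form an open subset. These $r$ subsets cover the current set, and we refine them to a clopen partition.

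Now put $f(g_ix)=1$ if $\chi(x)=i$ and $f(g_ix)=0$ otherwise, for $x\in V$ and $i\in[r]$. This secures $(\mathrm A_n)$.

\smallskip
\emph{Condition $(\mathrm B_n)$.} Extending $f$ by $0$, we may assume $\diam\beta(U)<1/n$. Whatever the later choices are, $W$ agrees with $W_0=\beta(\{x\notin U:f(x)=1\})$ outside $\beta(U)$. Take a non-empty open set $O$ with $\beta^{-1}(O)\subseteq U\setminus\{x_*\}$. If $d(h,1_H)\geq1/n$, then $Oh\cap\beta(U)=\emptyset$, so $Wh=W$ would imply $W\cap O=W_0h^{-1}\cap O$.

With respect to the distance $\nu(A\triangle B)$, the family $\{W_0h^{-1}\cap O:h\in H\}$ is compact. The measure algebra of $O$ is not compact, as $\nu$ has no atoms. So some Borel set $Q\subseteq O$ has distance $\delta>0$ from this family. Choose compact sets $Q_1\subseteq Q$ and $Q_0\subseteq O\setminus Q$ with $\nu(O\setminus(Q_0\cup Q_1))<\delta$, and put $f=i$ on $\beta^{-1}(Q_i)$. Then $\nu((W\cap O)\triangle Q)<\delta$, which secures $(\mathrm B_n)$.
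\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cocycle}]
Let $\pi:Y\to H$ be the cover from Proposition~\ref{prop:cover}. Then $Y$ is a free minimal system on a Cantor set. Let $Y_0$ be the invariant Borel set of points which are alone in their fibre and do not lie over $\tau(G)$. The measure $\nu$ lifts to an ergodic measure $\mu$ with $\mu(Y_0)=1$. By Lemma~\ref{lem:amenable}, there is a nowhere dense \'etale set $K\subseteq Y_0$ of positive measure which is adapted to the cocycle $(g,y)\mapsto c(g,\pi(y))$. Let $p:X\to Y$ be given by Proposition~\ref{prop:blowup}.

The set $\Omega=\pi(GK)$ has full measure by ergodicity. The fibres of $\pi\circ p$ have $k$ points over $\Omega$, and elsewhere they have the same cardinality as those of $\pi$. Thus $\pi\circ p$ is a cover of type $c$ and rank at most $\max\{k,\dim H+1\}$. Apply Proposition~\ref{prop:coding} and let $x_0$ be the point over $1_H$. The bound is optimal by (ii) and (F1).
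\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:partition}]
By (F5), on an invariant set of full measure there is a transformation $T$, isomorphic to an irrational rotation, with the same orbits as $G$. Write $g\xi=T^{n(g,\xi)}\xi$. Let $\sigma\in\Sym(k)$ have cycles of lengths $k_1,\dots,k_\ell$. Apply Theorem~\ref{thm:cocycle} to $c(g,\xi)=\sigma^{n(g,\xi)}$, extended trivially to the remaining null set. The skew product has the same orbits as $T\times\sigma$, and hence the same invariant measures over $\nu$. As all powers of $T$ are ergodic, the ergodic ones are the products of $\nu$ with the uniform measures on the cycles of $\sigma$.
\end{proof}

\begin{lemma}\label{lem:pullback}
Let $q:H\to L$ be a continuous homomorphism onto an infinite compact group, with zero-dimensional kernel. If $q(\tau(G))$ is amenable and $\dim L\leq k-1$, where $k\geq2$, then $(G,H)$ has property $(P_k)$.
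\end{lemma}
\begin{proof}
Theorem~\ref{thm:cocycle}, applied to the compactification $L$ of $q(\tau(G))$, gives a $k$-split cover $\beta:X\to L$ of rank $k$. Let $G$ act diagonally on
\[
Z=\{(\xi,x)\in H\times X:q(\xi)=\beta(x)\}.
\]
This space is totally disconnected, because $X$ and the kernel of $q$ are. The fibre of $Z\to H$ over $\xi$ is a copy of $\beta^{-1}(q(\xi))$. Since $q$ is open, so is the projection $Z\to X$. Hence $Z\to H$ is almost one-to-one, and $Z$ is minimal. As $q$ preserves the Haar measures, $Z\to H$ is a $k$-split cover of rank $k$. Now apply Proposition~\ref{prop:coding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The conditions are necessary by Lemma~\ref{lem:necessary} and Proposition~\ref{prop:abelian}. If they hold, take a Lie quotient $L$ of dimension $\dim H\geq1$ with zero-dimensional kernel, as in (F3). Then $L$ is infinite, and the image of $G$ is amenable by Lemma~\ref{lem:Lie}. So Lemma~\ref{lem:pullback} applies.

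(b) The condition is necessary by Lemma~\ref{lem:necessary}. Conversely, let $K$ be a nowhere dense \'etale set of positive measure. Since $GK$ is meagre and right translations commute with the action, we may assume $1_H\notin GK$. By Lemma~\ref{lem:odometer} and Proposition~\ref{prop:blowup}, $H$ has a $k$-split cover of rank $k$, and Proposition~\ref{prop:coding} yields $(P_k)$. In view of this equivalence, the two further claims in (b) follow from Lemma~\ref{lem:pullback} and Theorem~\ref{thm:rigid}, respectively.

The statement on amenable groups follows from Theorem~\ref{thm:cocycle} and (F1).
\end{proof}

\section{An obstruction beyond strong ergodicity}\label{sec:example}

Theorem~\ref{thm:rigid} might suggest that an odometer has $(P_k)$ as soon as it is not strongly ergodic. This is false.

\begin{proposition}\label{prop:example}
There is a finitely generated group $G$ with an odometer $H$ such that the action is not strongly ergodic and $(P_k)$ fails for all $k\geq2$.
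\end{proposition}
\begin{proof}
For each prime $p$, let $\Omega_p$ be the union of two copies $\Omega_p^1,\Omega_p^2$ of $\mathbb F_p^3\setminus\{0\}$ which have exactly one point $o_p$ in common. For $j=1,2$, let $P_p^j\cong\SL_3(\mathbb F_p)$ act linearly on $\Omega_p^j$ and fix the other points. The two groups generate a transitive permutation group $Q_p$ of $\Omega_p$. Put $H=\prod_pQ_p$ and $P^j=\prod_pP_p^j$, and write $H_{>n}$ and $P^j_{>n}$ for the products over $p>n$. The diagonal copy $\Lambda^j$ of $\SL_3(\Z)$ is dense in $P^j$. Hence $G=\langle\Lambda^1,\Lambda^2\rangle$ is dense in $H$.

The sets $A_p=\{\xi:\xi_p(o_p)\in\Omega_p^1\}$ satisfy $\nu(A_p)\to1/2$, and $\nu(gA_p\triangle A_p)\leq2/\#\Omega_p$ for $g\in\Lambda^1\cup\Lambda^2$. So the action is not strongly ergodic. By Theorem~\ref{thm:main}(b), it remains to show that every \'etale set $K$ of positive measure has an interior point.

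Fix $j$. For $\xi\in H$, the set $K_\xi=\{a\in P^j:a\xi\in K\}$ is \'etale for the action of $\Lambda^j$ on $P^j$. For $g\in\Lambda^j$, the sets $K_\xi$ and $g^{-1}K_\xi$ therefore coincide near each of their common points. So the nowhere dense set $\partial K_\xi$ is \'etale too. Since $\SL_3(\Z)$ has property (T) \cite{BHV08}, Theorem~\ref{thm:main}(b) shows that $\partial K_\xi$ is a null set of $P^j$. By Fubini's theorem, the identity is an interior point of $K_\xi$ for almost every $\xi\in K$. Thus there are $\xi\in K$ and $n$ such that $P^j_{>n}\xi\subseteq K$ for both $j$.

The group $\Lambda^j\cap P^j_{>n}$ is dense in $P^j_{>n}$. It has finite index in $\Lambda^j$, so it has a finite symmetric generating set $S^j$. As $K$ is \'etale, there is $N\geq n$ such that
\[
\eta,\ \eta h,\ s\eta\in K\ \Longrightarrow\ s\eta h\in K\qquad(h\in H_{>N},\ s\in S^1\cup S^2).
\]
By induction on the word length, $\xi h\in K$ with $h\in H_{>N}$ implies $g\xi h\in K$ for all $g\in\Lambda^j\cap P^j_{>n}$, and then by density for all $g\in P^j_{>n}$. So the non-empty closed set $K\cap\xi H_{>N}$ is invariant under $P^1_{>N}$ and $P^2_{>N}$. These groups generate a dense subgroup of the open normal subgroup $H_{>N}$. Hence $\xi H_{>N}\subseteq K$.
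\end{proof}

\end{document}
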